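\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{questions}[thm]{Questions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
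\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Rationality of semisimple orbits]{Is the rationality of a semisimple orbit\\ decided by a character lattice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus in a split simply connected group $G$ over a field of characteristic zero. If $G/T$ is stably rational, then so is the torus dual to $T$. Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein asked whether the converse is true. We show that it fails even for maximal tori of split spin groups: there are regular semisimple adjoint orbits which are not retract rational, although their smooth compactifications have stably permutation Picard lattices. The obstruction is a Brauer class read off from a monomial degeneration of a trace form.

The same obstruction shows that, for $n\geqslant 299$, the field of functions on traceless symmetric $n\times n$ matrices is not stably pure over the field of orthogonal invariants. We deduce the list of all irreducible modules $V$ of simple groups $G$ of rank at least $150$ for which $k(V)/k(V)^G$ is purely transcendental.
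\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finitely generated field extension is \emph{pure} if it is purely transcendental, and \emph{stably pure} if it becomes pure once finitely many variables are adjoined to the larger field. An integral variety is \emph{rational} or \emph{stably rational} if its function field has the corresponding property over the ground field. It is \emph{retract rational} if some dense open subset is a retract of an open subset of an affine space. All fields in this paper have characteristic zero, and then
\[
\text{rational}\ \Longrightarrow\ \text{stably rational}\ \Longrightarrow\ \text{retract rational}.
\]

Let $G$ be a connected reductive group over a field $k$ and let $V$ be a $G$-module. Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR} raised the problem of deciding when $k(V)/k(V)^G$ is pure or stably pure. They solved it for generically free modules of split groups. For the adjoint module of a split simple group they proved purity in types ${\sf A}_n$ and ${\sf C}_n$, and disproved stable purity in all other types but ${\sf G}_2$. Anderson, Florence and Reichstein \cite{AFR} proved purity for ${\sf G}_2$. The negative results underlie Premet's counterexamples to the Gelfand--Kirillov conjecture \cite{Pr}.

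Those negative results rest on a lattice. A general adjoint orbit has the form $G/T$, with $G$ simply connected and $T$ a maximal torus. By a theorem of Colliot-Th\'el\`ene and Kunyavski\u\i\ \cite{CK}, stable rationality of $G/T$ imposes a condition on the character lattice of $T$, namely that the dual torus $T^0$ be stably rational. When $G$ is split and special the condition is also sufficient \cite[Prop.~6.6]{CKPR}. We study the following two questions left by \cite{CKPR}. The second is posed in the appendix to that paper.

\begin{questions}\label{questions}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For which irreducible modules $V$ of a simple group $G$ is the extension $k(V)/k(V)^G$ pure, or stably pure{\rm?}
\item[\rm(b)] Let $T$ be a torus in a split, semisimple, simply connected group $G$. Does the stable rationality of $T^0$ imply that of $G/T${\rm?}
\end{enumerate}
\end{questions}

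The answer to (b) is negative, already for adjoint orbits of simple groups.

\begin{thm}\label{thm.orbit}
Let $K=k(t_1,\dots,t_{76})$ and let $G$ be the split group $\Spin_d$ over $K$, where $d\geqslant 600$. Then $G$ has a maximal $K$-torus $T$ such that
\begin{enumerate}
\item[\rm(a)] $T$ is $K$-rational and isomorphic to $T^0$;
\item[\rm(b)] the geometric Picard group of every smooth compactification of $G/T$ is a stably permutation Galois lattice;
\item[\rm(c)] $G/T$ is not retract rational over $K$.
\end{enumerate}
\end{thm}

By (b), neither the Picard lattice nor the unramified Brauer group, over any extension of $K$, distinguishes this orbit from a stably rational variety.

A similar difficulty arises in Question~\ref{questions}(a). In large rank, just one series of modules escapes both \cite{CKPR} and elementary arguments: the action of $\SO_n$ on traceless symmetric matrices. Here one asks for a birational parametrization of the symmetric matrices with a given generic characteristic polynomial. For odd $n$, the character group of the generic stabilizer is a direct summand of the permutation module $(\ZZ/2\ZZ)^n$. Its first cohomology is therefore detected on cyclic subgroups, and the test applied to weight lattices in \cite[\S7]{CKPR} gives nothing.

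\begin{thm}\label{thm.symmetric}
Let $q$ be a nondegenerate quadratic form of dimension $n\geqslant 299$ over $k$, and let $V$ be the space of $q$-self-adjoint operators of trace zero. Then $k(V)/k(V)^{\SO(q)}$ is not stably pure.
\end{thm}

This leads to a complete answer to Question~\ref{questions}(a) in large rank.

\begin{thm}\label{thm.list}
Let $k$ be algebraically closed, and let $G\subset\GL(V)$ be a connected simple group of rank at least $150$ acting irreducibly. The following properties are equivalent:
\begin{enumerate}
\item[\rm(i)] $k(V)/k(V)^G$ is pure;
\item[\rm(ii)] $k(V)/k(V)^G$ is stably pure;
\item[\rm(iii)] either $G$ is isomorphic to $\SL_n$ or $\Sp_{2n}$, or, up to duality, $G$ is the image of one of the following representations:
\begin{itemize}
\item the exterior square, the symmetric square or the adjoint representation of $\SL_n$;
\item the primitive exterior square or the adjoint representation of $\Sp_{2n}$;
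\item the standard representation of $\SO_n$.
\end{itemize}
\end{enumerate}
\end{thm}

Here is an outline of the proof of Theorems~\ref{thm.orbit} and~\ref{thm.symmetric}. Rational points of the varieties in question give elements $h$ of an \'etale algebra $E$ for which the form $\Tr(hx^2)$, or a fixed multiple of it, is split. If the variety is retract rational, any two such $h$ are joined by a rational curve (\S\ref{sec.curves}). We take $E$ to be generated by square roots of monomials. Under a monomial valuation, the single condition on $h$ then breaks up into many equations in the Witt ring of the residue field. We arrange for these equations to encode five relations between quaternion algebras, whose solutions carry an unramified Brauer class (\S\ref{sec.five}). Following a rational curve amounts to moving the valuation. Each time the valuation crosses a wall, a few of the equations are lost. We therefore encode the relations redundantly, so that whatever is lost can be recovered (\S\ref{sec.blocks}). The Brauer class then survives every wall (\S\ref{sec.invariant}).

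Several ingredients have well known origins. The five relations are of the kind used by Saltman \cite{Sa} and Bogomolov \cite{Bo} in their counterexamples to Noether's problem. Detecting nonrationality through valued fields with large value group goes back to Platonov \cite{Pl}; for the nonrationality of groups attached to quadratic forms see Merkurjev \cite{Me}, Gille \cite{Gi} and Bhaskhar \cite{Bh}. The description of self-adjoint operators by trace forms is classical; see, e.g., \cite{BG}. What is new here is the redundant encoding and the resulting invariance under wall crossing.

If $T$ is not required to be maximal, a much simpler argument, modelled on that of Colliot-Th\'el\`ene and Ojanguren \cite{CO}, works over fields as small as $\mathbb Q$ and $\mathbb Q_p$. In the appendix we use it to show that the lattice criterion characterizes special groups.

\begin{thm}\label{thm.special}
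Let $K$ be a field which has a biquadratic field extension, and let $G$ be a split, semisimple, simply connected $K$-group. The following properties are equivalent:
\begin{enumerate}
\item[\rm(i)] every simple factor of $G$ is of type ${\sf A}_n$ or ${\sf C}_n$;
\item[\rm(ii)] for every $m$ and every $K$-torus $T\subset G\times\SL_m$ with $T^0$ stably rational, $(G\times\SL_m)/T$ is stably rational.
\end{enumerate}
\end{thm}

The bounds $600$, $299$ and $150$ come from our construction and are presumably far from optimal. We do not settle Question~\ref{questions}(a) in smaller rank, nor Question~\ref{questions}(b) for maximal tori over number fields. Our method also says nothing about the rationality of $k(V)^G$ over $k$.

\medskip
\noindent{\bf Some terminology.}
For a field $F$ we write $H^i(F)$ for $H^i(F,\ZZ/2\ZZ)$, and $(x_1,\dots,x_i)$ for the cup product of the square classes of $x_1,\dots,x_i\in F^\times$. Quadratic forms are nondegenerate. Orthogonal sums are denoted by $\oplus$, and the form of dimension zero counts as hyperbolic.

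\section{Preliminaries on tori, quadratic forms, and monomial valuations}\label{sec.prelim}

\subsection{Tori}\label{sec.tori}
Our reference is \cite{Vo}. For a $K$-torus $T$, let $T^*$ and $T_*$ be the lattices of characters and of cocharacters. The dual torus $T^0$ has character lattice $T_*$. It is stably rational if and only if there is an exact sequence
\begin{equation}\label{eq.resolution}
0\to P_2\to P_1\to T^*\to 0
\end{equation}
in which $P_1$ and $P_2$ are permutation lattices.

For a nonsquare $a\in K^\times$, let $U_a$ be the norm one torus of $K(\sqrt a)/K$. If $E$ is an \'etale $K$-algebra, put $E(\sqrt a)=E\otimes_KK(\sqrt a)$, and write $R_{E/K}U_a$ for the Weil restriction of $(U_a)_E$. This torus is rational, because $U_a$ is. It is isomorphic to its dual, because its character lattice has a basis permuted up to sign. Squaring and the norm give exact sequences
\begin{gather}
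1\to R_{E/K}\mu_2\to R_{E/K}\Gm\to R_{E/K}\Gm\to 1,\label{eq.square}\\
1\to R_{E/K}U_a\to R_{E(\sqrt a)/K}\Gm\to R_{E/K}\Gm\to 1.\label{eq.norm}
\end{gather}

\subsection{Quadratic forms and Galois cohomology}
If $E$ is an \'etale algebra over a field $F$ and $h\in E^\times$, we denote by $q_{E,h}$ the form $x\mapsto\Tr_{E/F}(hx^2)$. We keep this notation when $h$ lies in a scalar extension of $E$.

We use the following standard facts; see \cite{Lam} and \cite{GMS}. Every nonzero value of a Pfister form is a similarity factor of it. If $\qf{1,-x_1}\otimes\dots\otimes\qf{1,-x_i}$ is hyperbolic, then $(x_1,\dots,x_i)=0$. A class in $H^i(F(z))$ has a residue at each closed point of $\bbP^1_F$, and the corestrictions of these residues add up to zero (the reciprocity law). If all the residues vanish, the class comes from $H^i(F)$.

\subsection{Monomial valuations}\label{sec.monomial}
Let $k_0$ be a field in which $-1$ and $2$ are squares, and let $\Lambda$ be a free abelian group of finite rank. We write $t^\mu$, $\mu\in\Lambda$, for the monomials in the group algebra $k_0[\Lambda]$, and $F=k_0(\Lambda)$ for its field of fractions.

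Let $\omega\colon\Lambda\to\RR$ be a homomorphism with kernel $\Lambda_0$. The value of a nonzero Laurent polynomial $f$ is the minimum of $\omega$ on its exponents, and its \emph{initial form} $\ini_\omega f$ is the sum of the terms where the minimum is attained. Both notions extend to $F^\times$ by multiplicativity. We obtain a valuation of $F$ with value group $\Lambda/\Lambda_0$ and residue field $k_0(\Lambda_0)$. Let $F_\omega$ be the completion.

The first lemma is a form of Springer's theorem.

\begin{lem}\label{lem.springer}
Let $f_i\in k_0(\Lambda_0)^\times$ and $\mu_i\in\Lambda$, and assume that $\bigoplus_i\qf{f_it^{\mu_i}}$ is hyperbolic over $F_\omega$. Fix $\mu\in\Lambda$. Let $I$ be the set of $i$ such that $\mu_i\equiv\mu+\lambda_i \pmod{2\Lambda}$ for some $\lambda_i\in\Lambda_0$. Then $\bigoplus_{i\in I}\qf{f_it^{\lambda_i}}$ is hyperbolic over $k_0(\Lambda_0)$.
\end{lem}

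\begin{proof}
Call the last form $\varphi_\mu$. The given form is isometric to $\bigoplus_\mu t^\mu\varphi_\mu$, where $\mu$ runs over representatives of $\Lambda/(2\Lambda+\Lambda_0)$. Replace each $\varphi_\mu$ by its anisotropic part over $k_0(\Lambda_0)$. On a nonzero vector over $F_\omega$, the summand with index $\mu$ now takes a nonzero value, whose valuation lies in $\omega(\mu+2\Lambda)$. These sets are disjoint, so the sum is anisotropic. Being hyperbolic, it is zero.
\end{proof}

\begin{lem}\label{lem.trace}
Let $\Lambda\subset\Lambda'\subset\frac12\Lambda$ be a subgroup, let $F'=k_0(\Lambda')$, and let $h\in F'^\times$. Extend $\omega$ linearly to $\Lambda'$.
\begin{enumerate}
\item[\rm(a)] The $F$-forms $q_{F',h}$ and $q_{F',\ini_\omega h}$ become isometric over $F_\omega$.
\item[\rm(b)] If $h\in F^\times$, then $q_{F',h}\cong\bigoplus_{\delta\in2\Lambda'/2\Lambda}\qf{ht^\delta}$.
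\item[\rm(c)] If $h=ct^\mu$ with $c\in k_0^\times$ and $\mu\notin\Lambda$, then $q_{F',h}$ is hyperbolic. This part holds for every field $k_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $t^\delta$ is a square in $F_\omega$, then inspection of its value and then of its residue shows that $\delta\in2\Lambda$. By Kummer theory $F'\otimes_FF_\omega$ is a field, so it is the completion of $F'$. In this field $h/\ini_\omega h$ is a unit with residue $1$, hence a square.

(b), (c) The monomials $t^\nu$, where $\nu$ runs over representatives of $\Lambda'/\Lambda$, form a basis of $F'/F$. A monomial with exponent outside $\Lambda$ has trace zero. In case (b) the basis is therefore orthogonal, with entries $[F':F]\,ht^{2\nu}$, and $[F':F]$ is a square in $k_0$. In case (c) it splits into the pairs $\{\nu,\nu+\mu\}$ modulo $\Lambda$, which span mutually orthogonal hyperbolic planes.
\end{proof}

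\section{Reduction to a question about trace forms}\label{sec.curves}

Given a field $K'$, let $\cO\subset K'(\tau)$ be the semilocal ring of functions regular at $\tau=0$ and at $\tau=\infty$.

\begin{lem}\label{lem.curve}
Let $G$ be a linear algebraic $K$-group and let $S$ be a closed $K$-subgroup such that the identity component $G^\circ$ is transitive on $G/S$. Let
\[
1\to S\to P\to Q\to 1
\]
be an exact sequence in which $P$ is a quasitrivial torus, and denote its connecting map by $\partial$. Assume that $G/S$ is retract rational. Let $K'/K$ be an extension, and let $y_1\in Q(K')$ be such that $\partial y_1$ becomes trivial in $H^1(K',G)$. Then there is $y\in Q(\cO)$ such that $\partial y$ becomes trivial in $H^1(K'(\tau),G)$, and such that $y(0)/y_1$ and $y(\infty)$ lie in the image of $P(K')$.
\end{lem}

\begin{proof}
Choose a dense open subset $U\subset G/S$ and morphisms $U\to W\to U$ with composite the identity, where $W$ is open in an affine space. By \cite[I.5.4]{Se}, there are $K'$-points $x_0$ and $x_\infty$ of $G/S$ over which the fibres of the $S$-torsor $G\to G/S$ have classes $\partial y_1$ and $1$. Translation by $G^\circ(K')$ does not change these classes. Since $G^\circ(K')$ is dense in $G^\circ$, we may assume that both points lie in $U$.

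Join their images in $W$ by a line, parametrized so that they correspond to $\tau=0$ and $\tau=\infty$; if they coincide, use a constant map. Applying $W\to U$ gives a point of $U(\cO)$ with values $x_0$ and $x_\infty$. Pull back $G\to G/S$ along it. As $\cO$ is semilocal, $H^1(\cO,P)=0$, so the resulting torsor has class $\partial y$ for some $y\in Q(\cO)$. This $y$ has the required properties.
\end{proof}

Now fix an \'etale $K$-algebra $E$, an element $h_0\in E^\times$, a nonsquare $a\in K^\times$, and a split quadratic form $q'$, possibly zero. We attach two homogeneous spaces to these data.

The group $R_{E/K}\mu_2$ acts on $E$ by multiplication and preserves $q_{E,h_0}$. Put
\[
X=\Or(q_{E,h_0})/R_{E/K}\mu_2 .
\]
Over $\overline K$ the subgroup contains reflections, so $\SO(q_{E,h_0})$ is transitive on $X$.

The form $x\mapsto\Tr_{E/K}(h_0N_{E(\sqrt a)/E}(x))$ on $E(\sqrt a)$ is isometric to $\qf{1,-a}\otimes q_{E,h_0}$, and it is preserved by $R_{E/K}U_a$. Let $T'$ be a split maximal torus of $\SO(q')$, and put
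\begin{equation}\label{eq.Y}
q=(\qf{1,-a}\otimes q_{E,h_0})\oplus q',\qquad \overline T=R_{E/K}U_a\times T',\qquad Y=\SO(q)/\overline T .
\end{equation}
Counting dimensions, we see that $\overline T$ is a maximal torus of $\SO(q)$.

Let $L/K$ be a field extension and let $h\in(E\otimes_KL)^\times$. We call $h$ \emph{admissible for $X$} if $q_{E,h}\cong q_{E,h_0}$ over $L$. We call it \emph{admissible for $Y$} if these two forms become isometric after multiplication by $\qf{1,-a}$.

\begin{prop}\label{prop.curve}
Assume that $X$ {\rm(}respectively, $Y${\rm)} is retract rational, and let $h_1$ be admissible for it over an extension $K'$ of $K$. Then there is $h\in(E\otimes_K\cO)^\times$, admissible over $K'(\tau)$, such that $h(0)/h_1$ and $h(\infty)/h_0$ are squares in $E\otimes_KK'$ {\rm(}respectively, norms from $E(\sqrt a)\otimes_KK'${\rm)}.
\end{prop}

\begin{proof}
For $X$ use the sequence \eqref{eq.square}. For $Y$ use \eqref{eq.norm}, with its first two terms multiplied by $T'$. In both cases $Q=R_{E/K}\Gm$, and twisting the ambient quadratic form by $\partial y$ replaces $h_0$ with $h_0y$. The map $H^1(L,\SO(q))\to H^1(L,\Or(q))$ has trivial kernel, and $q'$ can be cancelled. So in both cases $\partial y$ becomes trivial in the ambient group if and only if $h_0y$ is admissible. Apply Lemma~\ref{lem.curve} to $y_1=h_1/h_0$ and set $h=h_0y$.
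\end{proof}

\section{Five quaternion relations}\label{sec.five}

In this section and the next two, $-1$ is a square in every field. Let $e_1,\dots,e_4$ be the standard basis of $\FF_2^4$. Consider the five planes
\begin{gather*}
\Pi_1=\operatorname{span}(e_1,e_3),\qquad \Pi_2=\operatorname{span}(e_1,e_4),\qquad \Pi_3=\operatorname{span}(e_2,e_3),\\
\Pi_4=\operatorname{span}(e_2,e_4),\qquad \Pi_5=\operatorname{span}(e_1+e_3,\,e_2+e_4).
\end{gather*}
Their union $\Sigma$ consists of ten vectors, one of which is $0$.

\begin{defn}
Let $\kappa$ be a field and let $f=(f_s)_{s\in\Sigma}$ be a family in $\kappa^\times$. Put $x_i=f_{e_i}/f_0$ and
\[
u(f)=(x_1,x_2)\in H^2(\kappa).
\]
Given a form $\rho$ over $\kappa$, we call $f$ a \emph{$\rho$-solution} if $\rho\otimes\bigoplus_{s\in\Pi_j}\qf{f_s}$ is hyperbolic for $j=1,\dots,5$. A \emph{solution} is a $\qf1$-solution.
\end{defn}

\begin{lem}\label{lem.exists}
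Every field $k$ containing $\sqrt{-1}$ has an extension $k_0$ over which there is a solution $c$ with $u(c)\neq0$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_4$ be variables. Taking residues, one sees that the six classes $(x_i,x_j)$, $i<j$, are linearly independent in $H^2(k(x_1,\dots,x_4))$. Hence $(x_1,x_2)$ is not in the span of
\[
(x_1,x_3),\quad (x_1,x_4),\quad (x_2,x_3),\quad (x_2,x_4),\quad (x_1x_3,x_2x_4).
\]
Let $k_0$ be the function field of the product of the five corresponding conics. By Witt's theorem, applied five times, this span is the kernel of restriction to $H^2(k_0)$. For $s\in\Sigma$, let $c_s$ be the product of the $x_i$ such that $e_i$ occurs in $s$. The five forms $\bigoplus_{s\in\Pi_j}\qf{c_s}$ are the norm forms of the five quaternion algebras above, so they are hyperbolic over $k_0$.
\end{proof}

For $g\in k_0(z)^\times$, let $g^+$ and $g^-$ be the leading coefficients of the expansions of $g$ in $k_0((z))$ and in $k_0((1/z))$. Let $\deg g$ be its order of pole at infinity. For a family $f$, we define $f^\pm$ componentwise.

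\begin{prop}\label{prop.line}
Let $f=(f_s)_{s\in\Sigma}$ be a family in $k_0(z)^\times$.
\begin{enumerate}
\item[\rm(a)] If $f$ is a $\qf{1,z}$-solution, in particular if it is a solution, then $u(f^+)=u(f^-)$ in $H^2(k_0)$.
\item[\rm(b)] If $f$ is a solution and $u(f^-)\neq0$, then the integers $\deg f_s$ all have the same parity.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $f_0=1$. Let $f$ be a $\rho$-solution, where either $\rho=\qf1$ and $\theta=1\in H^0$, or $\rho=\qf{1,z}$ and $\theta=(z)\in H^1$.

Let $\{0,s,s',s''\}$ be one of the five planes. The discriminant, respectively the Clifford invariant, of the corresponding hyperbolic form gives
\begin{equation}\label{eq.linear}
\theta\cup(f_sf_{s'}f_{s''})=0 .
\end{equation}
Thus $f_sf_{s'}f_{s''}$ is a value of $\rho$, hence a similarity factor of $\rho$. It follows that the Pfister form $\rho\otimes\qf{1,f_s}\otimes\qf{1,f_{s'}}$ is hyperbolic, so $\theta\cup(f_s,f_{s'})=0$. The first four planes give
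\begin{equation}\label{eq.cross}
\theta\cup(x_i,x_j)=0\qquad(i=1,2,\quad j=3,4).
\end{equation}
In view of \eqref{eq.linear}, the fifth plane gives $\theta\cup(x_1x_3,x_2x_4)=0$. Therefore
\begin{equation}\label{eq.equal}
\theta\cup u(f)=\theta\cup(x_1,x_2)=\theta\cup(x_3,x_4).
\end{equation}

Let $w$ be the valuation at a closed point of $\bbP^1_{k_0}$, and suppose that some $w(x_i)$ is odd. The relations \eqref{eq.cross} and \eqref{eq.equal} are symmetric enough for us to assume that $i=1$. Modulo squares, write $x_3=y_3x_1^{m_3}$ and $x_4=y_4x_1^{m_4}$ with $w(y_3)=w(y_4)=0$. Since $(x_1,x_1)=(x_1,-1)=0$, we obtain
\begin{equation}\label{eq.units}
\theta\cup(x_1,y_3)=\theta\cup(x_1,y_4)=0,\qquad \theta\cup u(f)=\theta\cup(y_3,y_4).
\end{equation}

(a) Take $\theta=(z)$. At a point other than $0$ and $\infty$, the class $(z)\cup u(f)$ is a product of classes of units. This is clear if all $w(x_i)$ are even, and otherwise it follows from \eqref{eq.units}. Its residues at $0$ and $\infty$ are $u(f^+)$ and $u(f^-)$, because $(z,z)=0$. The reciprocity law now gives (a).

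(b) Take $\theta=1$ and let $w$ be the valuation at $\infty$. By \eqref{eq.linear}, each $f_s$ is a monomial in the $x_i$ modulo squares. So if some $\deg f_s$ is odd, then some $w(x_i)$ is odd, and \eqref{eq.units} applies. Taking residues in its first two equations, we see that $y_3$ and $y_4$ are squares in $k_0((1/z))$. Then $u(f)$ vanishes over this field. Hence the residue $u(f^-)$ of $(z)\cup u(f)$ is zero, a contradiction.
\end{proof}

\section{A redundant system of equations}\label{sec.blocks}

Fix integers $r\geqslant3$ and $m$ with $0\leqslant m\leqslant20r$, and put $N=20r$. Define $\Pi_j$ for $j\in\ZZ/5r\ZZ$ by reducing $j$ modulo $5$.

For each $s\in\Sigma$, take a cycle graph whose edges are indexed, in cyclic order, by those $j\in\ZZ/5r\ZZ$ for which $s\in\Pi_j$. We call these edges \emph{long}. The ten cycles are disjoint, each has at least $r$ edges, and together they have $N$ edges and $N$ vertices. Choose $m$ of the vertices and expand each of them into an edge, called \emph{short}. Let $C_s$ be the resulting cycle with label $s$. No two short edges are adjacent.

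Let $\cV$ consist of the vertices of all the $C_s$, together with $5r$ further vertices $v_j$, $j\in\ZZ/5r\ZZ$. Every edge of $C_s$ determines a subset $B\subset\cV$, called a \emph{block with label $s(B)=s$}. The block of a short edge consists of its two ends. The block of the long edge with index $j$ consists of its two ends and $v_j$. By construction:
\begin{itemize}
\item a vertex of $C_s$ lies in exactly two blocks, both with label $s$;
\item the vertex $v_j$ lies in exactly four blocks, whose labels are the elements of $\Pi_j$;
\item two distinct blocks have at most one vertex in common.
\end{itemize}

Regard $\cV$ as the standard basis of $\FF_2^{\cV}$. Let $A_B$ be the affine span of the block $B$, and let $D_B$ be the linear subspace parallel to $A_B$. If $B$ is short, then $A_B=B$. If $B$ is long, then $A_B=B\cup\{y_B\}$, where $y_B$ is the sum of the three vertices of $B$. We call the $N$ vectors $y_B$ the \emph{extra points}. Each of them lies in just one of the sets $A_B$. Put $A=\bigcup_BA_B$.

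\begin{lem}\label{lem.exceptional}
Let $b\in\FF_2^{\cV}$ be nonzero and let $Z=\{v\in\cV : v+b\in A\}$. Then one of the following holds:
\begin{enumerate}
\item[\rm(i)] $Z$ is a block, and $b\in D_Z$;
\item[\rm(ii)] $|Z|\leqslant2$, and no block contains two elements of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $A$ have weight $1$ or $3$, the weight being the number of nonzero coordinates. So $Z$ is empty unless $b$ has weight $2$ or $4$.

If $b$ has weight $4$ and $v\in Z$, then the support of $b$ is the disjoint union of $\{v\}$ and a long block. Two such blocks would have two vertices in common, so $|Z|\leqslant1$.

If $b=v'+v''$, then $Z$ consists of $v'$, $v''$, and any $v$ for which $\{v,v',v''\}$ is a block. This gives (i) if $v'$ and $v''$ lie in a common block, and (ii) otherwise.
\end{proof}

The next lemma says that the equations attached to the vertices of such a set $Z$ can be dispensed with.

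\begin{lem}\label{lem.decode}
Let $Z\subset\cV$ be a block, or a set as in Lemma~{\rm\ref{lem.exceptional}(ii)}. Let $\kappa$ be a field, and let $f_B\in\kappa^\times$ be given for every block $B\neq Z$. Assume that
\begin{equation}\label{eq.vertex}
\bigoplus_{B\ni v}\qf{f_B}\ \text{ is hyperbolic for every }v\in\cV\setminus Z .
\end{equation}
Then there is a solution $(f_s)_{s\in\Sigma}$ over $\kappa$ such that $f_B\equiv f_{s(B)}$ modulo squares for every $B\neq Z$.
\end{lem}

\begin{proof}
We first show that the square class of $f_B$ depends only on the label of $B$. At a vertex of $C_s$ outside $Z$, condition \eqref{eq.vertex} says that the two adjacent edges carry the same square class. This settles a cycle which meets $Z$ in at most one vertex. It also settles the case where $Z$ is the block of an edge of $C_s$, since the other edges form a path with no interior vertex in $Z$.

There remains the case where $Z$ consists of two nonadjacent vertices of one cycle $C_s$. They cut $C_s$ into two arcs, on each of which the square class is constant. Each arc has at least two edges, so it contains a long edge. Every other cycle $C_{s'}$ carries a single square class $f_{s'}$. Taking the determinant in \eqref{eq.vertex} at $v_j$, we find that the long edge of $C_s$ with index $j$ carries the class $\prod_{s'\in\Pi_j,\,s'\neq s}f_{s'}$. This class depends only on $j$ modulo $5$. Now $j\mapsto j+5$ is a nontrivial rotation of the cyclically ordered set of long edges of $C_s$, so it preserves no nonempty proper interval. Hence it takes some long edge of one arc into the other arc, and the two arcs carry the same class.

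Finally, $Z$ contains at most two of the vertices $v_j$, while each of the five planes occurs for $r\geqslant3$ values of $j$. So \eqref{eq.vertex} includes all five equations defining a solution.
\end{proof}

\section{The invariant}\label{sec.invariant}

We keep the notation of \S\ref{sec.blocks}. Let $k_0$ be a field in which $-1$ and $2$ are squares. Put
\[
\Lambda=\ZZ^{\cV}\oplus\ZZ\alpha\oplus\ZZ\epsilon,\qquad F=k_0(\Lambda),\qquad t_v=t^v,\quad a=t^\alpha,\quad \tau=t^\epsilon .
\]
For a block $B$, let $\Lambda_B$ be generated by $\Lambda$ and the elements $(v+v')/2$ with $v,v'\in B$, and let
\[
F_B=k_0(\Lambda_B)=F\bigl(\sqrt{t_vt_{v'}} : v,v'\in B\bigr).
\]
Write $\mu\mapsto\bar\mu$ for the projection onto
\[
\overline\Lambda=\Lambda/(2\Lambda+\ZZ\alpha)=\FF_2^{\cV}\oplus\FF_2\bar\epsilon .
\]
It maps $2\Lambda_B/2\Lambda$ isomorphically onto $D_B$.

\begin{defn}
A \emph{balanced family} $h$ consists of elements $h_B\in F_B^\times$, one for each block, and of elements $g_1,\dots,g_N\in F^\times$, such that the $F$-form
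\begin{equation}\label{eq.balanced}
\qf{1,a}\otimes\Bigl(\bigoplus_Bq_{F_B,h_B}\oplus\qf{g_1,\dots,g_N}\Bigr)
\end{equation}
is hyperbolic.
\end{defn}

Let $h$ be a balanced family and let $\omega\colon\Lambda\to\RR$ be injective. All initial forms are then monomials:
\begin{equation}\label{eq.initial}
\ini_\omega h_B=c_Bt^{\mu_B},\qquad \ini_\omega g_i=\gamma_it^{\nu_i},
\end{equation}
with $c_B,\gamma_i\in k_0^\times$, $\mu_B\in\Lambda_B$ and $\nu_i\in\Lambda$. Define a subset $S_B\subset\overline\Lambda$ by $S_B=\bar\mu_B+D_B$ if $\mu_B\in\Lambda$, and $S_B=\varnothing$ otherwise.

By Lemma~\ref{lem.trace}, over $F_\omega$ the block $B$ contributes to \eqref{eq.balanced} a hyperbolic form if $S_B$ is empty. Otherwise it contributes one entry $c_Bt^\mu$ for each $\mu\in\Lambda/2\Lambda$ with $\bar\mu\in S_B$. Lemma~\ref{lem.springer} now shows that, for every $y\in\overline\Lambda$,
\begin{equation}\label{eq.point}
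\bigoplus_{B:\,y\in S_B}\qf{c_B}\ \oplus\bigoplus_{i:\,\bar\nu_i=y}\qf{\gamma_i}\quad\text{is hyperbolic over }k_0 .
\end{equation}
In particular this form has even dimension. So every point which lies in an odd number of the sets $S_B$ is one of the $\bar\nu_i$, and
\begin{equation}\label{eq.count}
\text{at most $N$ points lie in an odd number of the sets $S_B$.}
\end{equation}

We say that $h$ is \emph{aligned at $\omega$} if there is $p\in\overline\Lambda$ such that $S_B=p+A_B$ for every block $B$. In this case each of the $N$ points $p+y_B$ lies in exactly one $S_B$, so these points are precisely $\bar\nu_1,\dots,\bar\nu_N$. Hence for $y=p+v$, $v\in\cV$, condition \eqref{eq.point} says that $\bigoplus_{B\ni v}\qf{c_B}$ is hyperbolic. By Lemma~\ref{lem.decode} with $Z=\varnothing$, the square classes of the $c_B$ come from a solution $c=(c_s)_{s\in\Sigma}$ over $k_0$.

\begin{defn}
Put $\beta_\omega(h)=u(c)\in H^2(k_0)$ if $h$ is aligned at $\omega$, and $\beta_\omega(h)=0$ otherwise.
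\end{defn}

\begin{remark}\label{rem.norms}
The sets $S_B$ and the square classes of the $c_B$, and hence $\beta_\omega(h)$, do not change when $h_B$ is multiplied by a nonzero norm $x^2-ay^2$, $x,y\in F_B$. Indeed, $\alpha\notin2\Lambda_B$, so the two terms have different valuations. The initial form of the norm is thus $(\ini_\omega x)^2$ or $-a(\ini_\omega y)^2$.
\end{remark}

\begin{thm}\label{thm.invariance}
For a balanced family $h$, the class $\beta_\omega(h)$ is the same for all injective $\omega$.
\end{thm}

\begin{proof}
Write each $h_B$ and each $g_i$ as a quotient of Laurent polynomials. The nonzero differences of the exponents occurring in these polynomials define a finite arrangement of rational hyperplanes in $\Hom(\Lambda,\RR)$. Each chamber contains injective $\omega$, and the initial forms \eqref{eq.initial} are constant on it. It is therefore enough to compare injective $\omega_+$ and $\omega_-$ lying in two chambers with a common facet. If the class vanishes on both sides there is nothing to prove. By symmetry we may assume that
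\[
\beta_{\omega_+}(h)\neq0 .
\]
Thus $h$ is aligned at $\omega_+$. From now on $c_B$, $\mu_B$, $\nu_i$ and $p$ refer to $\omega_+$, and $S_B^-$ denotes the set $S_B$ for $\omega_-$.

Choose $\omega_0$ in the relative interior of the common facet such that its kernel in $\Lambda$ has rank one. Let $\zeta$ be the generator of this kernel with $\omega_+(\zeta)>0$, and put
\[
z=t^\zeta,\qquad b=\bar\zeta\in\overline\Lambda .
\]
The residue field of $\omega_0$ on $F$ is $k_0(z)$. On $F_B$ it is $k_0(\sqrt z)$ if $\zeta\in2\Lambda_B$, and $k_0(z)$ otherwise. Note that $\zeta\in2\Lambda_B$ implies $0\neq b\in D_B$.

For each of our Laurent polynomials, the term which is initial for $\omega_+$ or for $\omega_-$ occurs in the initial form for $\omega_0$. It is the term with the lowest, respectively the highest, power of $z$. Hence
\[
\ini_{\omega_0}h_B=f_Bt^{\mu_B},
\]
where $f_B$ lies in the residue field of $F_B$ and takes the value $c_B$ at $z=0$. Moreover, the exponent of $\ini_{\omega_-}h_B$ lies in $\mu_B+\frac12\ZZ\zeta$, and
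\begin{equation}\label{eq.otherside}
\ini_{\omega_-}h_B=f_B^-\,z^{\deg f_B}\,t^{\mu_B}\qquad\text{if }\zeta\notin2\Lambda_B .
\end{equation}

Next we diagonalize \eqref{eq.balanced} over $F_{\omega_0}$ by means of Lemma~\ref{lem.trace}.
\begin{enumerate}
\item[(1)] A block $B$ with $\zeta\notin2\Lambda_B$ contributes one entry $f_Bt^\mu$ for each $\mu\in\Lambda/2\Lambda$ with $\bar\mu\in p+A_B$.
\item[(2)] A block $B$ with $\zeta\in2\Lambda_B$ contributes entries $f't^\mu$ with $f'\in k_0(z)^\times$ and $\bar\mu\in p+A_B$. To see this, take the trace in two steps, through $F(\sqrt z)$. The trace form of $f_Bt^{\mu_B}$ becomes a sum of multiples of the binary $k_0(z)$-form $q_{k_0(\sqrt z),f_B}$ by monomials $t^{\mu_B+\delta}$, $\delta\in2\Lambda_B$.
\item[(3)] Each $g_i$ contributes entries $f't^\mu$ with $f'\in k_0(z)^\times$, where $\bar\mu-p$ is an extra point.
\end{enumerate}

\smallskip
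\emph{Case $1$: $b=0$.} Since $\zeta$ is primitive, $\zeta\equiv\alpha\pmod{2\Lambda}$. There are no blocks of type (2). By \eqref{eq.otherside} we have $S^-_B=p+A_B$ for all $B$, so $h$ is aligned at $\omega_-$.

Let $v\in\cV$, and apply Lemma~\ref{lem.springer} to an element $\mu$ with $\bar\mu=p+v$. The two classes in $\Lambda/2\Lambda$ above $p+v$ are $\mu$ and $\mu+\zeta$. We conclude that
\[
\qf{1,z}\otimes\bigoplus_{B\ni v}\qf{f_B}
\]
is hyperbolic over $k_0(z)$. At the vertices of the cycles, this says that the isometry class of $f_B\qf{1,z}$ depends only on $s(B)$. For each $s\in\Sigma$ choose a block $B$ with label $s$ and put $f_s=f_B$. The conditions at the vertices $v_j$ say that $f=(f_s)$ is a $\qf{1,z}$-solution. By Proposition~\ref{prop.line}(a),
\[
\beta_{\omega_+}(h)=u(f^+)=u(f^-)=\beta_{\omega_-}(h).
\]

\smallskip
\emph{Case $2$: $b\neq0$.} Let $Z=\{v\in\cV : v+b\in A\}$. This set is empty if $b\notin\FF_2^{\cV}$, and otherwise it is described by Lemma~\ref{lem.exceptional}. If $b\in D_B$, then $B\subset Z$, which forces $B=Z$. In particular, every block $B\neq Z$ is of type (1).

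Let $v\in\cV\setminus Z$, and apply Lemma~\ref{lem.springer} to an element $\mu$ with $\bar\mu=p+v$. No entry has exponent congruent to $\mu+\zeta$ modulo $2\Lambda$, because $v+b\notin A$. The entries with exponent congruent to $\mu$ are the $f_Bt^\mu$, one for each block containing $v$. Thus \eqref{eq.vertex} holds over $k_0(z)$.

By Lemma~\ref{lem.decode} there is a solution $f=(f_s)$ over $k_0(z)$ with $f_B\equiv f_{s(B)}$ modulo squares for all $B\neq Z$. Proposition~\ref{prop.line}(a) gives
\begin{equation}\label{eq.same}
u(f^-)=u(f^+)=\beta_{\omega_+}(h)\neq0 .
\end{equation}
By Proposition~\ref{prop.line}(b), the integers $\deg f_B$, $B\neq Z$, have a common parity $e\in\FF_2$. Put $p'=p+eb$. Then \eqref{eq.otherside} shows that
\[
S_B^-=p'+A_B\qquad\text{for every block }B\neq Z .
\]

Suppose that $Z$ is itself a block. We claim that $S_Z^-$ is not empty. Otherwise, consider the points $p'+v$ with $v\in Z$, and the points $p'+y_B$ with $B\neq Z$ long. Each of them would lie in an odd number of the sets $S_B^-$. There are $3+(N-1)$ of them if $Z$ is long, and $2+N$ if $Z$ is short. This contradicts \eqref{eq.count} for $\omega_-$, and the claim follows. So the exponent of $\ini_{\omega_-}h_Z$ lies in $\Lambda$, hence in $\mu_Z+\ZZ\zeta$. Since $b\in D_Z$, we get $S_Z^-=p+A_Z=p'+A_Z$.

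In all cases, therefore, $h$ is aligned at $\omega_-$. By \eqref{eq.otherside} and \eqref{eq.same}, $\beta_{\omega_-}(h)=u(f^-)=\beta_{\omega_+}(h)$.
\end{proof}

\section{Nonrationality}\label{sec.nonrational}

Let $k$ again be an arbitrary field of characteristic zero, and let $n\geqslant299$. Write
\[
n=100r+2m-\eta,\qquad r\geqslant3,\quad 0\leqslant m<50,\quad \eta\in\{0,1\}.
\]
Then $m\leqslant20r$, so the construction of \S\ref{sec.blocks} applies. Let $K$ be obtained from $k$ by adjoining variables $t_v$, $v\in\cV$, and $a$. Put
\[
E_B=K\bigl(\sqrt{t_vt_{v'}} : v,v'\in B\bigr),\qquad E=\prod_BE_B\times K^{N-\eta}.
\]
The field $E_B$ has degree $4$ if $B$ is long and degree $2$ if $B$ is short. Hence
\[
\dim_KE=4N+2m+N-\eta=n .
\]

Define $h_0\in E^\times$ as follows. Its component in $E_B$ is $\sqrt{t_vt_{v'}}$, for some pair of distinct vertices $v,v'\in B$. Its remaining components are $1,-1,1,\dots$. By Lemma~\ref{lem.trace}(c), the form $q_{E,h_0}$ is hyperbolic if $n$ is even, and is the sum of $\qf1$ and a hyperbolic form if $n$ is odd. Let $X$ and $Y$ be the homogeneous spaces of \S\ref{sec.curves} attached to $E$, $h_0$, $a$ and any split form $q'$.

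\begin{prop}\label{prop.main}
Neither $X$ nor $Y$ is retract rational over $K$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.exists}, there are a field $k_0\supset\overline k$ and a solution $c$ over $k_0$ with $u(c)\neq0$. Let $K'$ be obtained from $k_0$ by adjoining the $t_v$ and $a$, so that $K'(\tau)$ is the field $F$ of \S\ref{sec.invariant}.

For each block $B$ choose a vertex $v\in B$ and put $h_B=c_{s(B)}t_v$. Number the long blocks from $1$ to $N$, and put $g_i=c_{s(B)}\prod_{v\in B}t_v$ if $B$ is the $i$th long block. By Lemma~\ref{lem.trace}(b), over $K'$ we have
\[
\bigoplus_Bq_{E_B,h_B}\oplus\qf{g_1,\dots,g_N}\ \cong\ \bigoplus_{v\in\cV}t_v\Bigl(\bigoplus_{B\ni v}\qf{c_{s(B)}}\Bigr)\oplus\bigoplus_{i=1}^N\qf{g_i,g_i}.
\]
This form is hyperbolic, since $c$ is a solution. Divide all the $h_B$ and $g_i$ by $g_N$. The last component is now $1$; drop it if $\eta=1$. The result is an element $h_1\in(E\otimes_KK')^\times$ which is admissible for $X$, and hence also for $Y$.

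Every admissible element over $F$ is a balanced family, once we append the component $g_N=1$ in the case $\eta=1$. For every injective $\omega$, the family $h_1$ is aligned and the family $h_0$ is not. Since $u$ is unchanged when all $c_s$ are multiplied by one constant,
\[
\beta_\omega(h_1)=u(c)\neq0,\qquad \beta_\omega(h_0)=0 .
\]

Suppose that $X$ or $Y$ is retract rational, and let $h$ be given by Proposition~\ref{prop.curve}. Its components are regular and nonzero at $\tau=0$ and at $\tau=\infty$. Fix an injective homomorphism $\ZZ^{\cV}\oplus\ZZ\alpha\to\RR$ and extend it injectively to $\Lambda$. If $\omega(\epsilon)$ is large and positive, the components of $h$ have the same initial forms as those of $h(0)$. By Remark~\ref{rem.norms}, $\beta_\omega(h)=\beta_\omega(h_1)\neq0$. If $\omega(\epsilon)$ is large and negative, they have the same initial forms as those of $h(\infty)$, so $\beta_\omega(h)=\beta_\omega(h_0)=0$. This contradicts Theorem~\ref{thm.invariance}.
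\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.orbit}}]
Take $n=300$, so that $r=3$ and $m=\eta=0$. Then $|\cV|=60+15$, and $K$ is a field of rational functions in $76$ variables. Let $q'$ have dimension $d-600$. The form $q$ in \eqref{eq.Y} is split of dimension $d$, so we may take $G=\Spin(q)$. Let $T$ be the preimage of $\overline T$ in $G$. Then $G/T=Y$, and (c) is part of Proposition~\ref{prop.main}.

To prove (a), consider the standard basis of $\overline T_*$. It consists of vectors $\varepsilon_\sigma$, indexed by the $K$-homomorphisms $\sigma\colon E\to\overline K$, and of vectors $\varepsilon'_1,\dots,\varepsilon'_l$, where $l=\dim T'$. The Galois group fixes the $\varepsilon'_j$. It acts on the $\varepsilon_\sigma$ by the permutation action twisted by the sign character of $K(\sqrt a)/K$. The lattice $T_*$ consists of the vectors whose coordinates have even sum.

Write $E=K\times E''$, and let $\varepsilon_0$ correspond to the first factor. The vectors $\varepsilon_\sigma-\varepsilon_0$, with $\sigma$ factoring through $E''$, span a copy of the cocharacter lattice of $R_{E''/K}U_a$. If $l=0$, we complete them to a basis of $T_*$ by $2\varepsilon_0$. If $l>0$, we complete them by $\varepsilon'_1+\varepsilon_0$, $\varepsilon'_1-\varepsilon_0$ and the vectors $\varepsilon'_j-\varepsilon'_1$, $j\geqslant2$. Accordingly,
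\[
T\cong R_{E''/K}U_a\times U_a\qquad\text{or}\qquad T\cong R_{E''/K}U_a\times R_{K(\sqrt a)/K}\Gm\times\Gm^{l-1}.
\]
Each factor is rational and isomorphic to its dual. This proves (a).

To prove (b), let $M$ be the geometric Picard group of a smooth compactification of $G/T$. By \cite[Th.~5.1]{CK} and \cite[Theorem~6.3(a)]{CKPR}, $M$ is flasque and fits into an exact sequence $0\to P\to M\to T^*\to0$ with $P$ permutation. By (a) we also have a sequence \eqref{eq.resolution}. The fibre product of $M$ and $P_1$ over $T^*$ is an extension of $M$ by $P_2$, and also of $P_1$ by $P$. An extension of a flasque lattice by a permutation lattice splits. Hence $M\oplus P_2\cong P_1\oplus P$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.symmetric}}]
The field $k(V)^{\SO(q)}$ is generated by the coefficients of the characteristic polynomial. These define a dominant morphism $\chi\colon V\to\bbA^{n-1}$. Over an algebraically closed field, a self-adjoint operator with distinct eigenvalues is diagonal in an orthonormal basis, whose orientation can be changed at will. So the geometric fibre of $\chi$ over a separable polynomial is a single orbit of $\SO(q)$, and also of $\Or(q)$.

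Suppose that the generic fibre of $\chi$ is stably rational. We may assume that $k$ is algebraically closed. By \cite[Lemma~3.7(b)]{CKPR}, there is a dense open subset $W\subset\bbA^{n-1}$ such that the fibre of $\chi$ over any point of $W$, with values in any field, is integral and stably rational.

Take $K$, $E$ and $h_0$ as above. Then $q_K\cong q_{E,h_0}$. The characteristic polynomials of the elements of trace zero in $E$ are Zariski dense in $\bbA^{n-1}_K$. So we can choose such an element $\xi$ whose characteristic polynomial is separable and lies in $W$. Multiplication by $\xi$ is self-adjoint for $q_{E,h_0}$. Since $\xi$ generates $E$, its stabilizer in $\Or(q_{E,h_0})$ is $R_{E/K}\mu_2$. The fibre of $\chi$ through this operator is therefore $X$. Thus $X$ is stably rational, contrary to Proposition~\ref{prop.main}.
\end{proof}

\section{Purity for irreducible modules}\label{sec.purity}

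In this section $k$ is algebraically closed. One positive case of Theorem~\ref{thm.list} needs a separate argument.

\begin{lem}\label{lem.pfaffian}
If $V$ is the primitive exterior square of the standard representation of $\Sp_{2n}$, then $k(V)/k(V)^{\Sp_{2n}}$ is pure.
\end{lem}

\begin{proof}
Let $J$ be the matrix of the symplectic form, with $\Pf J=1$. For an alternating matrix $M$ of size $2n$, write
\[
\Pf(xJ+M)=x^n+p_1x^{n-1}+\dots+p_n .
\]
Then $V$ is the hyperplane $p_1=0$, and its field of invariants is $k(p_2,\dots,p_n)$. Let $M'$ and $J'$ be obtained by deleting the first row and the first column. Expand the Pfaffian along the first row. For fixed $M'$, the vector $(p_1,\dots,p_n)$ is an affine function of the first row of $M$. This function is surjective if the principal Pfaffians of order $2n-2$ of $xJ'+M'$ span the polynomials in $x$ of degree less than $n$.

The last condition is open in $M'$. It does not depend on the choice of a basis of $k^{2n-1}$, because these Pfaffians are, up to a scalar, the coordinates of the $(n-1)$st exterior power of $xJ'+M'$. Since $J'$ has rank $2n-2$, we can write $J'=\sum_{i<n}\xi_i\wedge\eta_i$ for some basis $\xi_1,\dots,\xi_{n-1},\eta_1,\dots,\eta_n$. For $M'=\sum_{i<n}\xi_i\wedge\eta_{i+1}$, the nonzero Pfaffians are $1,x,\dots,x^{n-1}$ up to sign. So the condition holds for generic $M'$.

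It follows that the entries of $M'$, the functions $p_2,\dots,p_n$, and $n-1$ suitable entries of the first row are algebraically independent generators of $k(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.list}}]
If the action is generically free, then each of (i) and (ii) is equivalent to $G$ being special; see the introduction of \cite{CKPR}. The simple special groups are $\SL_n$ and $\Sp_{2n}$.

The irreducible simple linear groups with nontrivial generic stabilizer are listed in \cite[Sect.~7.3 and the summary table]{PV}. In rank at least $9$ they are, up to duality, the images of the following representations:
\begin{itemize}
\item for $\SL_n$: the standard representation, its exterior and symmetric squares, and the adjoint representation;
\item for $\Sp_{2n}$: the standard representation, its primitive exterior square, and the adjoint representation;
\item for $\SO_n$: the standard representation, its traceless symmetric square, and the adjoint representation.
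\end{itemize}

For the standard representations, and for the two squares in the case of $\SL_n$, the field of invariants is either $k$ or $k(f)$. Here $f$ is a quadratic form, a Pfaffian, or the determinant of a symmetric matrix. In suitable coordinates $f$ has degree one in some variable, so the extension is pure. Lemma~\ref{lem.pfaffian} covers the primitive exterior square. By \cite[Theorem~0.2]{CKPR}, the adjoint representation gives a pure extension for $\SL_n$ and $\Sp_{2n}$, and an extension which is not stably pure for $\SO_n$. Finally, if $\SO_n$ has rank at least $150$, then $n\geqslant300$. By Theorem~\ref{thm.symmetric}, its traceless symmetric square gives an extension which is not stably pure.
\end{proof}

\section{Appendix: the lattice criterion and special groups}\label{sec.appendix}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.special}}]
If (i) holds, then $G\times\SL_m$ is special and rational. So (ii) follows from \eqref{eq.resolution} and \cite[Prop.~6.6]{CKPR}.

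Suppose that (i) fails. The standard inclusions
\[
{\rm G}_2\subset\Spin_7\subset\Spin_d\quad(d\geqslant7),\qquad \Spin_8\subset{\rm F}_4\subset{\rm E}_6\subset{\rm E}_7\subset{\rm E}_8
\]
of split simply connected groups have Dynkin index $1$. They give a homomorphism from ${\rm G}_2$ to a simple factor of $G$ which is compatible with the Rost invariants; see \cite{GMS}. The Rost invariant of the octonion algebra with parameters $a,x,x'$ is $(a,x,x')$. So this symbol vanishes whenever the induced $G$-torsor is trivial.

Let $K(\sqrt a,\sqrt b)/K$ be a biquadratic field extension, and put
\[
E=\bigl(K(\sqrt b)\times K(\sqrt{ab})\bigr)^2,\qquad T=R_{E/K}U_a .
\]
By \S\ref{sec.tori}, $T\cong T^0$ is rational. It embeds in $\SL_{16}$ by its action on $E(\sqrt a)$. The split octonion algebra is obtained from $K(\sqrt a)$ by doubling twice, with parameters $1,1$. Multiplying the two new generators by elements of norm one gives an embedding $U_a^2\subset{\rm G}_2$. Twisting by the class of $(x,x')$ replaces the parameters $1,1$ with $x,x'$. The norms from the two factors $K(\sqrt b)\times K(\sqrt{ab})$ of $E$ define a homomorphism $T\to U_a^2$. Altogether we obtain an embedding $T\subset G\times\SL_{16}$. We show that the quotient is not retract rational.

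Let $L/K$ be a field extension and let $y\in(E\otimes_KL)^\times$. Denote the norms of its four components by $x_1,x_2,x_1',x_2'$. Thus $x_1,x_1'$ are norms from $L\otimes_KK(\sqrt b)$, and $x_2,x_2'$ are norms from $L\otimes_KK(\sqrt{ab})$. Put
\[
u_i(y)=(a,x_i,x_i')\in H^3(L),\qquad i=1,2 .
\]
These classes depend only on the class $\partial y\in H^1(L,T)$ given by \eqref{eq.norm}. We have $(a,x_2)=(b,x_2)$ and $(b,x_1')=0$, so $(a,x_2,x_1')=0$. In the same way $(a,x_1,x_2')=0$. The octonion algebra attached to $\partial y$ therefore has symbol
\[
(a,x_1x_2,x_1'x_2')=u_1(y)+u_2(y).
\]

Let $y_1$ be the generic point of $R_{E/K}\Gm$. Over $K(\sqrt b)$, the functions $x_1$ and $x_1'$ belong to a system of independent generators of the function field, and $a$ is not a square. Hence $u_1(y_1)\neq0$. Similarly $u_2(y_1)\neq0$. Let $K'$ be the function field of the norm quadric of the octonion algebra attached to $\partial y_1$. By Arason's theorem \cite{Ar}, the kernel of restriction to $H^3(K')$ is generated by $u_1(y_1)+u_2(y_1)$. So over $K'$ the class $u_1(y_1)$ is nonzero, while $\partial y_1$ becomes trivial in $H^1(K',G\times\SL_{16})$.

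Suppose that $(G\times\SL_{16})/T$ is retract rational, and let $y$ be given by Lemma~\ref{lem.curve}. Then $u_1(y)=u_2(y)$ in $H^3(K'(\tau))$. Consider a closed point of $\bbP^1_{K'}$, with residue field $\kappa$. If $b$ is not a square in $\kappa$, then $x_1$ and $x_1'$ have even valuation, so $u_1(y)$ has residue zero. If $ab$ is not a square in $\kappa$, the same applies to $u_2(y)$. If both are squares, then so is $a$, and again the residue is zero. Hence $u_1(y)$ comes from $H^3(K')$. But its value at $\tau=0$ is $u_1(y_1)\neq0$, and its value at $\tau=\infty$ is zero. This contradiction shows that (ii) fails.
\end{proof}

\end{document}
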